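\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbf{T}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}[1]{\|#1\|_{\T}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\title{Reducibility of bounded quasi-periodic cocycles\\
on $\T\times SL(2,\R)$ by mollification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\itshape
Krikorian proved that, for almost every $\alpha$, a smooth cocycle
$(\alpha,A)$ on $\T\times SL(2,\R)$ with bounded fibered products is smoothly
conjugate to a constant if it has degree zero and a diophantine rotation
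number, and to a linear cocycle of rotations if it has non-zero degree. We
give a short, self-contained proof that uses neither renormalization nor
Eliasson's local theorem. A bounded cocycle preserves a continuous quadratic
form, and we show directly that this form is smooth. The main step is to
conjugate by a mollification of the form itself, so that resonances with the
rotation number never have to be treated.
\end{abstract}

\section{Introduction}

Let $\T=\R/\Z$. An irrational $\alpha\in\T$ and a map
$A\in C^\infty(\T,SL(2,\R))$ determine the quasi-periodic cocycle
\[
(\alpha,A):(\theta,y)\mapsto(\theta+\alpha,A(\theta)y)
\]
on $\T\times SL(2,\R)$. Its iterates are written $(n\alpha,A_n)$, $n\in\Z$.
This paper is about cocycles with \emph{bounded fibered products}, meaning
that $\sup_{n,\theta}\|A_n(\theta)\|<\infty$.

We write $f^+=f(\cdot+\alpha)$, $V^*$ for the transpose of $V$, $\dist{x}$
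for the distance from $x$ to $\Z$, and
\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad R_t=e^{tJ},\qquad
E_r(\theta)=R_{2\pi r\theta}.
\]
For a matrix-valued function, $\|\cdot\|$ is the supremum of the operator
norm.

\subsection{Reducibility and dynamical invariants}

Conjugation by a map $B$ defined on $\T$ replaces $A$ by $(B^+)^{-1}AB$. The
cocycle is \emph{reducible on $\R/\Z$} if this is constant for some
$B\in C^\infty(\T,SL(2,\R))$. In intermediate steps we allow values in the
group $GL^+(2,\R)$ of matrices with positive determinant.

\paragraph{The degree.}
A continuous map $\T\to GL^+(2,\R)$ is homotopic to exactly one $E_r$. The
integer $r$ is its degree, and conjugation does not change it.

\paragraph{The rotation number.}
In degree zero, the angle through which $A(\theta)$ turns a vector $v\neq0$
has a continuous determination. Its averages along orbits converge uniformly
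to a constant $2\pi\rho$ \cite{H,JM}, and $\rho=\rho(\alpha,A)\in\T$ is the
fibered rotation number. A conjugacy of degree $d$ changes the sum of $n$
consecutive angles by $-2\pi nd\alpha+O(1)$. It therefore changes $\rho$ by
$-d\alpha$, and preserves $\rho$ when $d=0$.

\subsection{The local and the global situation}

For systems close to a constant, Eliasson \cite{E} proved reducibility when
the frequency is diophantine and $\rho$ is diophantine or rational with
respect to it; see \cite{Ch} for the differentiable case. The proof is a KAM
scheme that detects and removes resonances between $2\rho$ and $\Z\alpha$.

Krikorian \cite{K} replaced closeness to a constant by boundedness of the
products. He renormalizes the cocycle until it is close to a constant or to
some $E_r$. He then applies Eliasson's theorem in the first case and another
KAM scheme in the second. Avila and Krikorian \cite{AK1} simplified the
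renormalization, but their argument also ends with Eliasson's theorem. In
non-zero degree they later replaced KAM by the theory of monotonic cocycles
\cite{AK2}, which rests on an extension of Kotani theory. To our knowledge
these two papers give the simplest earlier proofs of the theorem of \cite{K}.
They also treat $L^2$ conjugacies to rotations, which we do not.

In other directions, Fayad and Krikorian \cite{FK} reach all diophantine
$\alpha$ for a full measure set of rotation numbers. Argentieri and Fayad
\cite{AF} avoid KAM near constants, for a set of rotation numbers of large
measure.

\section{The main theorem and a corollary}

Let $\Sigma_*$ be the set of $\alpha$ for which there are $\gamma,\sigma\ge1$
and infinitely many integers $N\geq1$ such that
\begin{equation}\label{freq}
\dist{k\alpha}\ \ge\ \frac1{\gamma N}\Bigl(1+\frac{|k|}N\Bigr)^{-\sigma}
\qquad\text{for all }k\ne0.
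\end{equation}
Such $\alpha$ are diophantine. The set $\Sigma_*$ has full measure and
contains the set $\Sigma$ of \cite{K}; both facts are checked in the Appendix.
On the rotation number we assume that, for some $\tau>0$,
\begin{equation}\label{rot}
\dist{2\rho-k\alpha}\ge|k|^{-\tau}\qquad\text{for all but finitely many }k\in\Z.
\end{equation}
This holds when $\rho$ is diophantine with respect to $\alpha$. For
diophantine $\alpha$ it also holds when $2\rho\in\Z\alpha+\Z$.

\begin{theo}[Main theorem A]\label{A}
Let $\alpha\in\Sigma_*$, and let $A\in C^\infty(\T,SL(2,\R))$ be homotopic to
the identity. If the fibered products are bounded and $\rho(\alpha,A)$
satisfies \eqref{rot}, then $(\alpha,A)$ is $C^\infty$-reducible on $\R/\Z$.
\end{theo}

\begin{theo}[Main theorem B]\label{B}
Let $\alpha$ be diophantine, and let $A\in C^\infty(\T,SL(2,\R))$ have degree
$r\ne0$ and bounded fibered products. Then there are
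$B\in C^\infty(\T,SL(2,\R))$ and $\theta_0\in\T$ with
$(B^+)^{-1}AB=E_r(\cdot+\theta_0)$. Thus the diffeomorphism
$(\theta,y)\mapsto(\theta-\theta_0,B(\theta-\theta_0)y)$ conjugates
$(\alpha,E_r)$ to $(\alpha,A)$.
\end{theo}

\noindent\textbf{Remark.} The translation $\theta_0$ is left implicit in the
statement of \cite{K}, where it enters the proof through Lemma 12.2. It cannot
be omitted. Suppose that $E_r(\cdot+\theta_0)B=B^+E_r$ with $B$ continuous.
The traceless part of $BB^*$, viewed as a complex function $m$, satisfies
$m^+=e^{4\pi ir(\theta+\theta_0)}m$. Hence $|\hat m(k+2r)|=|\hat m(k)|$ for
all $k$, and $m=0$. So $B=R_\psi$ with
$\psi^+-\psi\equiv2\pi r\theta_0 \pmod{2\pi}$, and integration gives
$r\theta_0\in\Z\alpha+\Z$.

\medskip
An \emph{invariant form} of a cocycle $(\alpha,G)$ is a continuous map $Z$
from $\T$ to the positive definite symmetric matrices such that $GZG^*=Z^+$.
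Equivalently, $Z^{1/2}$ conjugates $G$ to a cocycle of rotations. A bounded
cocycle has an invariant form (Lemma \ref{form}), and both theorems reduce to
its regularity.

\begin{theo}\label{reg}
Let $\alpha$ be irrational, let $A\in C^\infty(\T,SL(2,\R))$ have degree $r$,
and let $Q$ be an invariant form with $\det Q=1$. Then $Q$ is $C^\infty$ in
each of the following cases:
\begin{itemize}
\item[(a)] $r=0$, $\alpha\in\Sigma_*$ and $\rho(\alpha,A)$ satisfies \eqref{rot};
\item[(b)] $r\neq0$.
\end{itemize}
\end{theo}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
By Lemma \ref{form} and Theorem \ref{reg} there is a smooth invariant form $Q$
of determinant $1$. The map $Q^{1/2}$ conjugates $A$ to
$R_{2\pi r\theta+c+\varphi(\theta)}$, with $c$ constant and $\varphi$ smooth,
periodic and of mean zero. Since $\alpha$ is diophantine, Fourier series give
a smooth periodic solution of $\psi^+-\psi=\varphi$. Then $B=Q^{1/2}R_\psi$
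conjugates $A$ to $R_{2\pi r\theta+c}$. This is a constant if $r=0$, and a
translate of $E_r$ otherwise.
\end{proof}

The elliptic case of the rigidity corollary of \cite{K} also follows.

\begin{cor}[Differentiable rigidity]
Let $\alpha\in\Sigma_*$ and let $\rho$ satisfy \eqref{rot}. If
$A\in C^\infty(\T,SL(2,\R))$, $B\in C^0(\T,SL(2,\R))$ and
$(B^+)^{-1}AB=R_{2\pi\rho}$, then $B$ is smooth.
\end{cor}

\begin{proof}
The map $A$ has degree zero, and its rotation number lies in $\rho+\Z\alpha$,
so it satisfies \eqref{rot} with a larger $\tau$. Hence the invariant form
$Q=BB^*$ is smooth. Write $B=Q^{1/2}R_\psi$, with $\psi$ continuous and
periodic up to a linear term. Then $\psi^+-\psi$ is smooth, and so is $\psi$
because $\alpha$ is diophantine.
\end{proof}

\paragraph{The method.}
In a KAM step the divisors $\dist{2\rho-k\alpha}$ come from one component of
the linearized equation. Here that component need not be solved, since the
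invariant form is already a continuous solution of the nonlinear problem and
can simply be mollified. Suppose that the cocycle is almost constant, with an
error that varies at scale $1/N$. Mollifying at scale $1/KN$ multiplies the
error by $O(\delta+K^{-s})$, where $\delta$ is the oscillation of the form at
that scale and $s$ is arbitrary. By continuity $\delta$ can be kept below
$K^{-s}$. Repeating with a fixed ratio $K$ makes the error smaller than any
prescribed power of the scale. One application of the same step to $A$
replaces renormalization. Condition \eqref{rot} is used only once, after the
iteration.

\paragraph{Borrowed ideas.}
Lemma \ref{form} is known \cite{Y,CNP}. Lemma \ref{comm} is a scaled form of
Friedrichs' commutator lemma \cite{F}. Iterating over scales with a fixed
ratio is Campanato's device in elliptic regularity, and the sum of small
divisors in Section \ref{iter} is estimated as R\"ussmann does \cite{R}. The
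Fourier argument of Section \ref{end} resembles Karaliolios's proof of
rigidity in compact groups \cite{Ka}, which follows a KAM scheme. The idea of
Section \ref{nonzero}, that an asymptotically holomorphic extension of a
monotonic cocycle contracts the disk, is that of \cite{AK2}; we only shorten
its use, by comparison with the given continuous section. Invariant metrics
are also the subject of the recent preprint \cite{IM} on analytic cocycles,
which is not used here. We have not seen the iteration of Sections
\ref{stepsec} and \ref{iter} elsewhere.

\section{The invariant form}

The proof of the next lemma is a version of the usual center argument.

\begin{lemma}\label{form}
If $\alpha$ is irrational and the fibered products of $A$ are bounded, then
$(\alpha,A)$ has an invariant form $Q$ with $\det Q=1$.
\end{lemma}

\begin{proof}
Let $C_\theta=\{v\in\R^2:\|A_n(\theta)v\|\le1\text{ for all }n\in\Z\}$. These
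convex sets lie in the unit disk, contain a fixed disk centered at $0$, and
satisfy $A(\theta)C_\theta=C_{\theta+\alpha}$. The set
$\{(\theta,v):v\in C_\theta\}$ is compact. So if $\theta_n\to\theta$, then
$C_{\theta_n}\subset\lambda_nC_\theta$ for some $\lambda_n\to1$.

Call a positive semidefinite matrix $W$ admissible at $\theta$ if
$v^*Wv\le1$ on $C_\theta$. The admissible matrices form a compact convex set
that contains $I$ and is bounded uniformly in $\theta$. As $\log\det$ is
strictly concave, a unique admissible $W(\theta)$ has maximal determinant
$d(\theta)\geq 1$. By uniqueness $W=A^*W^+A$, and so $d^+=d$.

The matrix $\lambda_n^{-2}W(\theta)$ is admissible at $\theta_n$, so $d$ is
lower semicontinuous. Its sublevel sets are closed and invariant, hence $d$ is
constant. Let $W'$ be a limit point of $W(\theta_n)$. The average of
$W(\theta_n)$ and $\lambda_n^{-2}W(\theta)$ is admissible at $\theta_n$, so
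\[
\det\tfrac12(W'+W(\theta))\le d=\det W'=\det W(\theta).
\]
Strict concavity forces $W'=W(\theta)$. Thus $W$ is continuous, and
$Q=\sqrt d\,W^{-1}$ is the required form.
\end{proof}

From now on $A$ and $Q$ are as in Theorem \ref{reg}, and
$\Lambda=\max(2,\|Q\|,\|Q^{-1}\|)$.

\section{Estimates at a given scale}

Fix an integer $s\ge2$. The notation $x\lesssim y$ means $x\le Cy$, where $C$
depends only on $s$, $\Lambda$ and, in degree zero, on $\gamma,\sigma$. In
particular $C$ never depends on the scales $N,M$.

\subsection{Scaled norms}

For $N\ge1$ put
\[
|f|_N=\sum_{l=0}^s\frac{\|\pa^lf\|}{l!\,N^l}.
\]
This norm is submultiplicative and non-increasing in $N$, and
$|f|_N\le\|f\|+N^{-1}|\pa f|_N$. For invertible matrix functions put
$LG=G^{-1}\pa G$, so that
\begin{equation}\label{L}
L(GX)=X^{-1}(LG)X+LX,\qquad LR_\psi=(\pa\psi)J.
\end{equation}
We use two elementary facts. The first comes from differentiating
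$\pa G=G\,LG$ and $\pa(G^{-1})=-(LG)G^{-1}$ repeatedly, and the second from
the chain rule.
\begin{itemize}
\item[(N1)] If $\|G^{\pm1}\|\lesssim1$ and $|LG|_N\lesssim N$, then
$|G^{\pm1}|_N\lesssim1$ and $|\pa(G^{\pm1})|_N\lesssim|LG|_N$.
\item[(N2)] If $H$ is positive definite, $\|H^{\pm1}\|\lesssim1$ and
$|\pa H|_N\lesssim N$, then $V=H^{1/2}$ satisfies
$|LV|_N\lesssim|\pa H|_N$ and
$|V^{\pm1}-I|_N\lesssim\|H-I\|+N^{-1}|\pa H|_N$.
\end{itemize}
Finally, $j(V)=\frac12(V_{21}-V_{12})$ denotes the coefficient of $J$ in the
antisymmetric part of a matrix $V$. It is invariant under conjugation by
rotations.

\subsection{Mollification}

Fix once and for all an even Schwartz function $\chi$ on $\R$ whose Fourier
transform takes values in $[0,1]$, equals $1$ near $0$, and vanishes outside
$[-1,1]$. For periodic $f$ let
\[
S_Mf(\theta)=\int_\R\chi_M(\theta-y)f(y)\,dy,\qquad\chi_M(h)=M\chi(Mh).
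\]
Thus $S_M$ multiplies $\hat f(k)$ by $\hat\chi(k/M)$. Let
$\omega_M(f)=\sup_{|h|\le1/M}\|f(\cdot+h)-f\|$. Then
\begin{equation}\label{osc}
\|f(y)-f(\theta)\|\le(1+M|y-\theta|)\,\omega_M(f).
\end{equation}
Since $\chi$ has integral $1$ and its derivatives have integral $0$, this
gives
\begin{equation}\label{S1}
\|S_Mf-f\|+M^{-1}|\pa S_Mf|_M\lesssim\omega_M(f).
\end{equation}
All higher moments of $\chi$ vanish, so Taylor's formula gives
\begin{equation}\label{S2}
\|\pa^l(f-S_Mf)\|\lesssim M^{l-p}\|\pa^pf\|\qquad(0\le l\le p\le s+1).
\end{equation}

\begin{lemma}\label{comm}
Let $F$ be a smooth and $z$ a continuous real function on $\T$, let
$1\le N\le M$, and put $\Delta=F\,S_Mz-S_M(Fz)$. Then
\[
M|\Delta|_M+|\pa\Delta|_M\lesssim
\bigl(\omega_M(z)+(N/M)^s\|z\|\bigr)\,|\pa F|_N .
\]
\end{lemma}

\begin{proof}
It suffices to bound $M^{1-l}|\pa^l\Delta(\theta_1)|$ for $0\le l\le s+1$ and
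each $\theta_1$. Split $z$ into the constant $z(\theta_1)$ and the remainder:
\[
\Delta(\theta)=z(\theta_1)(F-S_MF)(\theta)
+\int_\R\chi_M(\theta-y)\bigl(F(\theta)-F(y)\bigr)\bigl(z(y)-z(\theta_1)\bigr)dy.
\]
By \eqref{S2} with $p=s+1$, the $l$-th derivative of the first term is
$\lesssim M^{l-1}(N/M)^s\|z\|\,|\pa F|_N$. For the second term, use
$|F(\theta)-F(y)|\le|\theta-y|\,|\pa F|_N$ and
$\|\pa^iF\|\lesssim M^{i-1}|\pa F|_N$ for $1\le i\le s+1$. Leibniz's rule
gives
\[
\bigl|\pa_\theta^l\bigl[\chi_M(\theta-y)(F(\theta)-F(y))\bigr]\bigr|
\lesssim M^l(1+M|\theta-y|)^{-3}|\pa F|_N .
\]
Set $\theta=\theta_1$, apply \eqref{osc} and integrate in $y$. The result is
$\lesssim M^{l-1}\omega_M(z)|\pa F|_N$.
\end{proof}

\section{The conjugation step}\label{stepsec}

Conjugation by $X$ transforms a cocycle $G$ and its invariant form $Z$ into
\[
G_X=(X^+)^{-1}GX,\qquad Z_X=X^{-1}Z(X^{-1})^*,
\]
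and $Z_X$ is an invariant form of $G_X$.

\begin{prop}\label{step}
There is $\delta_0>0$, depending only on $s$ and $\Lambda$, with the following
property. Let $G\in C^\infty(\T,GL^+(2,\R))$ have degree $r$ and an invariant
form $Z$ with $\|Z^{\pm1}\|\le\Lambda$. Let $1\le N\le M$ and assume that
\[
|LG|_N\le\eps\le N,\qquad\delta:=\omega_M(Z)\le\delta_0.
\]
Then $S_MZ$ is positive definite. Put
\[
Y=(S_MZ)^{1/2},\qquad g=j\bigl(Y^{-1}(LG)Y\bigr),\qquad
\eps'=\bigl(\delta+(N/M)^s\bigr)\eps .
\]
For every $u\in C^\infty(\T,\R)$ with $|u|_M\le M$ there is
$X\in C^\infty(\T,GL^+(2,\R))$ of degree zero such that $|X^{\pm1}|_M\lesssim1$
and
\begin{gather}
\|Z_X-I\|\lesssim\delta,\qquad|LX|_M\lesssim\delta M+|u|_M,\qquad
\|G_XG_X^*-I\|\lesssim\eps',\label{st1}\\
\Bigl|LG_X-\Bigl(2\pi r+g-\int_\T g+u-u^+\Bigr)J\Bigr|_M\lesssim\eps'.\label{st2}
\end{gather}
\end{prop}

\begin{proof}
\emph{Choice of $X$.} By \eqref{S1}, $\|S_MZ-Z\|\lesssim\delta$. So for small
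$\delta_0$ the matrix $S_MZ$ is positive definite and
$\|(S_MZ)^{\pm1}\|\le2\Lambda$. By \eqref{S1} and (N2),
\begin{equation}\label{Y}
|LY|_M\lesssim\delta M,\qquad|Y^{\pm1}-I|_M\lesssim\|Z-I\|+\delta.
\end{equation}
Choose a constant $c$ and a periodic function $\psi$ with
$\pa\psi=u-j(LY)+c$, and put $X=YR_\psi$. Then $X$ has degree zero,
$XX^*=S_MZ$, and by \eqref{L}
\begin{equation}\label{gauge}
j(LX)=u+c .
\end{equation}
We have $|\pa\psi|_M\lesssim\delta M+|u|_M\lesssim M$, so
$|R_{\pm\psi}|_M\lesssim1$ by (N1). The first two bounds in \eqref{st1}
follow, and (N1) gives $|X^{\pm1}|_M\lesssim1$ and
$|\pa(X^{-1})|_M\lesssim M$.

\smallskip
\emph{$G_X$ is almost a rotation.} Invariance of $Z$ gives
$\|G^{\pm1}\|\le\Lambda$. Hence $|G|_N\lesssim1$ and $|\pa G|_N\lesssim\eps$
by (N1). Let $H=G_XG_X^*$. Since $X^+(X^+)^*=S_M(Z^+)=S_M(GZG^*)$,
\[
X^+(H-I)(X^+)^*=G(S_MZ)G^*-S_M(GZG^*).
\]
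Each entry on the right is a sum of commutators $F\,S_Mz-S_M(Fz)$, where $z$
is an entry of $Z$ and $F$ is a product of two entries of $G$. Lemma
\ref{comm} therefore gives
\[
M|H-I|_M+|\pa H|_M\lesssim\eps'.
\]
This proves the last bound in \eqref{st1}. As $\|H^{\pm1}\|\lesssim1$ and
$\eps'\lesssim M$, (N2) applies to $V=H^{1/2}$:
\begin{equation}\label{V}
M|V^{\pm1}-I|_M+|LV|_M\lesssim\eps'.
\end{equation}

\smallskip
\emph{The angle.} Write $G_X=VR_\varphi$. The function $\pa\varphi$ is
periodic with mean $2\pi r$. Apply $L$ and then $j$ to both sides of
$(X^+V)R_\varphi=GX$. By \eqref{L} and \eqref{gauge},
\[
j\bigl(L(X^+V)\bigr)+\pa\varphi=g+u+c .
\]
Below, $O(\eps')$ refers to the norm $|\cdot|_M$. By \eqref{V} and
$|LX|_M\lesssim M$,
\[
L(X^+V)=V^{-1}(LX)^+V+LV=(LX)^++O(\eps').
\]
So $j(L(X^+V))=u^++c+O(\eps')$, and
\[
\pa\varphi=g+u-u^++O(\eps').
\]
Integration gives $\int g=2\pi r+O(\eps')$. Finally
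$|R_{\pm\varphi}|_M=|V^{-1}G_X|_M\lesssim1$, so
\[
LG_X=R_{-\varphi}(LV)R_\varphi+(\pa\varphi)J=(\pa\varphi)J+O(\eps').
\]
This is \eqref{st2}.
\end{proof}

A single step brings $A$ close to its model, in any degree and for any
irrational $\alpha$.

\begin{cor}\label{start}
Let $\eta>0$. For every sufficiently large $M$ there is
$P\in C^\infty(\T,GL^+(2,\R))$ of degree zero such that
\[
\|Q_P-I\|\le\eta,\qquad|LP|_M\le\eta M,\qquad|LA_P-2\pi rJ|_M\le\eta.
\]
\end{cor}

\begin{proof}
Apply Proposition \ref{step} with $G=A$, $Z=Q$ and
$N=\eps=\max(1,|LA|_1)$, and let $M\to\infty$. Since $Q$ is continuous,
$\delta$ and $\eps'$ tend to $0$. The function $g$ converges uniformly to
$g_\infty=j(Q^{-1/2}(LA)Q^{1/2})$, and $|\pa g|_M=o(M)$ by \eqref{Y} and (N1).

As $\alpha$ is irrational, every trigonometric polynomial of mean zero has the
form $u^+-u$ with $u$ a trigonometric polynomial. So we can fix a real $u$,
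independent of $M$, with $\|g_\infty-\int g_\infty+u-u^+\|\le\eta/2$. The
inequality $|f|_M\le\|f\|+M^{-1}|\pa f|_M$ then gives
$|g-\int g+u-u^+|_M\le\eta/2+o(1)$. Take $P=X$.
\end{proof}

\section{Proof of the main theorem: cocycles homotopic to the identity}

We prove Theorem \ref{reg}(a). Let $s\ge\max(2,\sigma)$ be any integer.

\subsection{The iteration}\label{iter}

\begin{prop}\label{ar}
There are $K\ge2$, $N_0\geq1$ and maps $P_n\in C^\infty(\T,GL^+(2,\R))$ of
degree zero, $n\geq0$, with the following property. Put
\[
N_n=K^nN_0,\qquad\eta=K^{-s},\qquad\eps_n=K^{-s-\sigma-(s-1)n},
\]
and $G_n=A_{P_n}$, $Z_n=Q_{P_n}$. Then
\begin{equation}\label{ind}
\|Z_n-I\|\le\eta,\qquad|LP_n|_{N_n}\le\eta N_n,\qquad|LG_n|_{N_n}\le\eps_n,
\end{equation}
and $\|G_nG_n^*-I\|\le\eps_n$ for $n\ge1$.
\end{prop}

\begin{proof}
We will recover each bound at the next step up to a factor $C/K$, where $C$ is
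independent of $K$, $N_0$ and $n$. So we first fix $K$ large. We then choose
$N_0$ among the integers satisfying \eqref{freq}, so large that
$\omega_{N_0}(Q)\le\eta/K$ and that Corollary \ref{start} applies with
$M=N_0$ and with $\eps_0$ in place of $\eta$. This gives $P_0$.

Assume \eqref{ind} for $n$. We apply Proposition \ref{step} with $G=G_n$,
$Z=Z_n$, $N=N_n$, $M=KN$ and $\eps=\eps_n$.

\smallskip
\emph{The oscillation.} From $P_nZ_nP_n^*=Q$ we get
$\|P_n^{\pm1}\|\le\Lambda$. Therefore
\[
\delta=\omega_M(Z_n)\lesssim\omega_M(Q)+M^{-1}\|LP_n\|\lesssim\eta/K .
\]
So $\delta\le\delta_0$ for large $K$, and $\eps'\lesssim\eta\eps_n$.

\smallskip
\emph{The choice of $u$.} Let $f=j(LG_n)$, and let $u$ be the trigonometric
polynomial of mean zero that solves
\[
u^+-u=S_Mf-\int_\T f .
\]
By \eqref{freq} for $N_0$, the points $k\alpha$ with $|k|\le M$ are at mutual
distance at least $d=(\gamma N_0)^{-1}(3K^{n+1})^{-\sigma}$ in $\T$. Hence
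\[
\sum_{0<|k|\le M}\dist{k\alpha}^{-2}\le2\sum_{i\ge1}(id)^{-2}\le4d^{-2}.
\]
By the Cauchy--Schwarz inequality and Parseval's identity,
\[
|u|_M\lesssim\sum_{0<|k|\le M}\frac{|\hat f(k)|}{\dist{k\alpha}}
\lesssim\frac{\eps_n}d
\lesssim MK^{-s-1-(s-\sigma)n}\le\frac{\eta M}K .
\]
In particular $|u|_M\le M$ for large $K$. Let $X$ be given by Proposition
\ref{step}, and put $P_{n+1}=P_nX$.

\smallskip
\emph{The new bounds.} By \eqref{st1} and \eqref{L},
\[
\|Z_{n+1}-I\|\lesssim\eta/K,\qquad
|LP_{n+1}|_M\lesssim\eta N+\delta M+|u|_M\lesssim\eta M/K .
\]
By \eqref{Y}, $|Y^{\pm1}-I|_M\lesssim\eta$, so $|g-f|_M\lesssim\eta\eps_n$. By
\eqref{S2} with $p=s$, $|f-S_Mf|_M\lesssim K^{-s}|f|_N\lesssim\eta\eps_n$. Now
\[
g-\int_\T g+u-u^+=(g-f)-\int_\T(g-f)+(f-S_Mf).
\]
Since $r=0$, \eqref{st2} and \eqref{st1} give
\[
|LG_{n+1}|_M+\|G_{n+1}G_{n+1}^*-I\|\lesssim\eta\eps_n=\eps_{n+1}/K .
\]
This completes the induction.
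\end{proof}

\subsection{Smoothness of the invariant form}\label{end}

In this subsection the constants in $O(\cdot)$ may depend on all the data,
including $s$, $K$ and $N_0$, but not on the indices $n,k,l$.

By Proposition \ref{ar}, for $n\geq 1$ the map $G_n$ is uniformly within
$O(\eps_n)$ of a constant rotation $R_{t_n}$. It therefore turns every vector
through an angle $t_n+O(\eps_n)$. Its rotation number is
$\rho=\rho(\alpha,A)$, because $P_n$ has degree zero. Hence
$G_n=R+O(\eps_n)$ with $R=R_{2\pi\rho}$, and invariance of $Z_n$ gives
\[
e^{2\pi il\alpha}\hat Z_n(l)-R\hat Z_n(l)R^{-1}=O(\eps_n)\qquad(l\in\Z).
\]
Conjugation by $R$ is diagonalizable, with eigenvalues $1$ and
$e^{\pm4\pi i\rho}$. By \eqref{freq} and \eqref{rot} there are $\tau$ and
$l_0$, independent of $n$ and $s$, such that
\begin{equation}\label{Zhat}
\hat Z_n(l)=O(|l|^\tau\eps_n)\qquad\text{for }|l|\ge l_0 .
\end{equation}

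Let $F_n(\theta)$ be the linear map $W\mapsto P_n(\theta)WP_n(\theta)^*$, so
that $Q=F_nZ_n$. By \eqref{ind} and (N1), $|F_n|_{N_n}=O(1)$. Hence
$\hat F_n(l)=O(\min(1,N_n^s|l|^{-s}))$.

Given $k$ with $|k|$ large, choose $n$ with $N_n\le|k|^{1/2}<N_{n+1}$. Then
$\eps_n=O(|k|^{-(s-1)/2})$. In the sum
\[
\hat Q(k)=\sum_{l\in\Z}\hat F_n(k-l)\hat Z_n(l),
\]
the terms with $|k-l|\ge|k|/2$ contribute
$O(N_n^s|k|^{1-s})=O(|k|^{1-s/2})$, since $Z_n$ is bounded. The other terms
have $|k|/2<|l|<3|k|/2$, and by \eqref{Zhat} they contribute
$O(|k|^{1+\tau}\eps_n)$. Altogether
\[
\hat Q(k)=O(|k|^{\tau+2-s/2}).
\]
Neither $Q$ nor $\tau$ depends on $s$, and $s$ is arbitrarily large. So $Q$ is
smooth. \qed

\section{Cocycles non-homotopic to the identity}\label{nonzero}

We prove Theorem \ref{reg}(b). Identify $\R^2$ with $\C$. A real linear map
$v\mapsto av+b\bar v$ is unitarily conjugate to the complex matrix
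$\left(\begin{smallmatrix}a&b\\\bar b&\bar a\end{smallmatrix}\right)$, and we
use this representation throughout the section. Then $J=\mathrm{diag}(i,-i)$.
The group $GL^+(2,\R)$ acts on the unit disk $\D$ by the hyperbolic isometries
$w\mapsto(aw+b)/(\bar bw+\bar a)$, and rotations fix $0$.

\subsection{One-sided decay of Fourier coefficients}

\begin{lemma}\label{side}
Let $r$ be a non-zero integer, and let $G\in C^\infty(\T,GL^+(2,\R))$ satisfy
$\|(\pa G)G^{-1}-2\pi rJ\|\le1$. Let $\beta\in\T$, and let $m:\T\to\D$ be
continuous with $G(\theta)\cdot m(\theta)=m(\theta+\beta)$. Then $\hat m(k)$
decays faster than any power of $|k|$ as $rk\to-\infty$.
\end{lemma}

\begin{proof}
Replacing $\theta$ by $-\theta$ if necessary, we assume $r>0$. Fix $p\ge3$;
constants may depend on $G$ and $p$. For $z=\theta+it$ put
\[
\tilde G(z)=\sum_{l=0}^p\frac{(it)^l}{l!}\,\pa^lG(\theta),\qquad
\Phi_z(w)=\tilde G(z)\cdot w .
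\]
With $\bar\pa=\frac12(\pa_\theta+i\pa_t)$ we have $\bar\pa\tilde G=O(t^p)$.
For small $t\ge0$,
\[
\tilde G(z)G(\theta)^{-1}=\mathrm{diag}(1-2\pi rt,\,1+2\pi rt)+E,\qquad
\|E\|\le t+O(t^2).
\]
So there is $t_0>0$ such that, for $0\le t\le t_0$ and $|w|\le1$,
\[
|\Phi_z(w)|\le\frac{1-2\pi rt+2\|E\|}{1+2\pi rt-2\|E\|}\le1-t,
\]
and the derivative of $\Phi_z(w)$ with respect to $\bar z$ is $O(t^p)$. The
Schwarz--Pick lemma, applied to $\Phi_z/(1-t)$, gives for $w\in\D$
\[
\frac{|\Phi_z'(w)|}{1-|\Phi_z(w)|^2}\le\frac{1-t}{1-|w|^2}.
\]

Let $\kappa>0$, and let $w_0:\T\to\D$ be smooth and within hyperbolic distance
$\kappa$ of $m$. Extend it to the strip $0\le t\le t_0$ independently of $t$,
and define smooth functions on the strip by
\[
w_{n+1}(z+\beta)=\Phi_z(w_n(z)).
\]
For $t=0$ the maps $\Phi_z$ are isometries, so there every $w_n$ stays within
hyperbolic distance $\kappa$ of $m$. For $t>0$ put
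$h_n(t)=\max_\theta|\bar\pa w_n|/(1-|w_n|^2)$. The chain rule and
$1-|w_{n+1}|^2\ge t$ give $h_{n+1}(t)\le(1-t)h_n(t)+Ct^{p-1}$. Hence
\[
\max_\theta|\bar\pa w_n(\theta+it)|\le h_n(t)\le(1-t)^nh_0+Ct^{p-2},
\]
where $h_0$ is a constant and $C$ does not depend on $w_0$.

For $k>0$, apply Stokes' formula to $w_n(z)e^{2\pi ikz}\,dz$ on
$\T\times[0,t_0]$:
\[
\Bigl|\int_\T w_n(\theta)e^{2\pi ik\theta}d\theta\Bigr|
\le e^{-2\pi kt_0}+2\int_0^{t_0}\bigl((1-t)^nh_0+Ct^{p-2}\bigr)e^{-2\pi kt}\,dt .
\]
Letting first $n\to\infty$ and then $\kappa\to0$, we obtain
$\hat m(-k)=O(k^{1-p})$.
\end{proof}

\subsection{Smoothness of the invariant form}

Take $P$ from Corollary \ref{start}, with $s=2$ and $\eta$ small, and put
$G=A_P$ and $Z=Q_P$. Since $GZG^*=Z^+$ and $\|Z-I\|\le\eta$, each $G(\theta)$
is within $O(\eta)$ of a rotation. So for small $\eta$, both $LG$ and
$(\pa G)G^{-1}=G(LG)G^{-1}$ are within distance $1$ of $2\pi rJ$.

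The positive matrix $Z^{1/2}$ is a map $v\mapsto a(v+m\bar v)$, with $a>0$ and
$m=Z^{1/2}\cdot0\in\D$ continuous in $\theta$. As $Z^{1/2}$ conjugates $G$ to
rotations, $G\cdot m=m^+$. By Lemma \ref{side}, $\hat m(k)$ decays rapidly as
$rk\to-\infty$.

The same $m$ is invariant under the inverse cocycle $(-\alpha,\check G)$,
where $\check G=G(\cdot-\alpha)^{-1}$. Since
$(\pa\check G)\check G^{-1}=-(LG)(\cdot-\alpha)$, Lemma \ref{side} applies to
$\check G$ with $-r$ in place of $r$. It gives rapid decay as $rk\to+\infty$.

Thus $m$ is smooth. So is $a$, because $a^2(1-|m|^2)=\det Z^{1/2}=1/\det P$.
Therefore $Z$ and $Q=PZP^*$ are smooth. \qed

\section{Appendix: the set $\Sigma_*$}

\paragraph{Full measure.}
Take $\sigma=2$. For a given $N$, the set of $\alpha$ violating \eqref{freq}
has measure at most
\[
\sum_{k\ne0}\frac2{\gamma N(1+|k|/N)^2}\le\frac4\gamma .
\]
So the set of $\alpha$ satisfying \eqref{freq} for infinitely many $N$ has
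measure at least $1-4/\gamma$. Now let $\gamma\to\infty$.

\paragraph{Comparison with $\Sigma$.}
Let $\alpha_n$ be the iterates of $\alpha$ under the Gauss map. By the
definition in \cite{K}, every $\alpha\in\Sigma$ is recurrent diophantine:
there are $\gamma,\sigma\geq1$ such that, for infinitely many $n$,
\begin{equation}\label{rdc}
\dist{b\alpha_n}\ge\gamma^{-1}|b|^{-\sigma}\qquad\text{for all integers }b\ne0.
\end{equation}
We show that \eqref{rdc} implies \eqref{freq} with $N=q_n$ and $2\gamma$ in
place of $\gamma$. Here $p_n/q_n$ are the convergents of $\alpha$. The numbers
$\beta_n=(-1)^n(q_n\alpha-p_n)$ satisfy $\beta_n=\alpha_n\beta_{n-1}$ and
$1/(2q_n)<\beta_{n-1}<1/q_n$.

Let $k\neq0$ and $\dist{k\alpha}=|k\alpha-l|$. Write
$(k,l)=a(q_{n-1},p_{n-1})+b(q_n,p_n)$ with integers $a,b$, so that
\[
|k\alpha-l|=\beta_{n-1}|a-b\alpha_n| .
\]
If this is at least $\beta_{n-1}$, there is nothing to prove. Otherwise
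$b\ne0$, and
\[
|b|=|kp_{n-1}-lq_{n-1}|\le|k|\beta_{n-1}+q_{n-1}|k\alpha-l|\le\frac{|k|}{q_n}+1 .
\]
Then \eqref{rdc} gives
$\dist{k\alpha}\ge(2\gamma q_n)^{-1}(1+|k|/q_n)^{-\sigma}$. Hence
$\Sigma\subset\Sigma_*$.

\end{document}
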